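# The Growth Exponent for One-Dimensional Phase Ordering with Long-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the noiseless motion of annihilating domain walls in a one-dimensional scalar system with interactions $r^{-1-\sigma}$, and prove bounds which fix the growth exponent at $\zeta=1/(1+\sigma)$. For every $\sigma>0$ and random initial walls, the density is at most $C(\ln t/t)^\zeta$, uniformly in the system size. An interval of length $t^\zeta$ lies in a single domain with a probability bounded below by a constant depending on $\sigma$ alone, for all times, sizes and symmetric ferromagnetic initial states. For $\sigma\ge1/2$ the infinite system exists and is independent of the boundary conditions, and its density obeys a matching time-integrated lower bound. This excludes, as asymptotic behavior, the size dependence and anomalous decay once suggested for $\sigma=1/2$.

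## 1. Introduction

After a quench into an ordered phase, domains are expected to grow as a power of time. Dimensional analysis usually supplies the exponent, provided that the initial length scale and the system size drop out. For deterministic dynamics this is hard to justify, because special initial states can coarsen at the wrong rate or not at all.

Lee and Cardy [1] studied this question for the domain walls of a chain with interactions $r^{-1-\sigma}$. From simulations and a fugacity expansion they argued that for $\sigma>1$ the wall density decays as $t^{-\zeta}$, with $\zeta=1/(1+\sigma)$, and forgets its initial value $n_0$. For $\sigma\le1$ they saw signs of a dependence on the system size $L$, and at $\sigma=1/2$ a decay at least as fast as $t^{-0.75}$. The energy-scaling argument of Bray and Rutenberg [2,3], which assumes dynamical scaling, gives $t^{-\zeta}$ for all $\sigma>0$. Their larger simulations [3] and later work on the Ising chain [4] support this law.

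Much less has been proved. The limit $\sigma=\infty$ is solvable, and there the approach to scaling is established [5]. For finite $\sigma$, the motion of finitely many walls is well posed [6]. The method of Kohn and Otto [7] shows, for many other models, that coarsening is not too fast in a time-averaged sense. That it is not too slow is known for certain mean-field equations [8], but was left open even for the nearest-neighbor relative of the present model [9]. We know of no proof of the growth exponent, or of the limit $L\to\infty$, at any finite $\sigma$.

We prove three results. Let $n_L(t)$ be the mean density on a ring of length $L$ with random initial walls. Constants $c,C>0$ depend only on $\sigma$.

**(I)** *For all $\sigma>0$, all $L$, and $n_0t^\zeta\ge2$,*
$$n_L(t)\le C\left[\frac{\ln(n_0t^\zeta)}{t}\right]^{\zeta}.\tag{1}$$

**(II)** *For all $\sigma>0$, all $L,\ell,t>0$, and every ferromagnetic initial distribution in the sense of section 2.2, the probability $q(\ell,t)$ that a given interval of length $\ell$ is entirely $+$ satisfies*
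$$q(\ell,t)\ge\exp\left[-C(1+\ell\,t^{-\zeta})\right].\tag{2}$$

**(III)** *For $\sigma\ge1/2$ and random initial walls, all spin correlation functions have infinite-volume limits which do not depend on the boundary conditions. The limit $n(t)=\lim_{L\to\infty}n_L(t)=n_0f(n_0t^\zeta)$ exists, and*
$$\int_0^\infty f(x)\,dx=\infty.\tag{3}$$

Together, (1) and (3) give
$$\limsup_{t\to\infty}\frac{\ln n(t)}{\ln t}=-\frac1{1+\sigma}\qquad(\sigma\ge1/2).\tag{4}$$

Section 2 defines the model and derives our main tool, an inequality for the separation of two ordered solutions. Sections 3, 4 and 5 prove (I), (II) and (III). Section 6 describes what remains open. Two calculations about the initial distribution are placed in appendices.

## 2. The Model

We first fix the dynamics and the initial conditions, and then compare two solutions of which one lies above the other.

### 2.1 Equations of Motion

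A configuration is a right-continuous function $s(x)=\pm1$ with walls $\dots<x_i<x_{i+1}<\cdots$. Either there are finitely many walls, or $s$ is $L$-periodic with finitely many in each period. In the time units of [1],
$$\dot x_i=\frac\zeta2\sum_{k\ge1}(-1)^{k+1}\left[(x_{i+k}-x_i)^{-\sigma}-(x_i-x_{i-k})^{-\sigma}\right].\tag{5}$$
Terms referring to absent walls are omitted. On a ring all periodic images are kept. The equations are invariant under spin reversal, translation, reflection, and the rescaling $(x,t)\to(b^\zeta x,bt)$.

Put $K(r)=\gamma r^{-1-\sigma}$ with $\gamma=\sigma\zeta/2<1/2$. For a wall at $x$ with $+$ on its left, (5) reads
$$\dot x=\int_{z>x}1_{s(z)=+}\,K(z-x)\,dz-\int_{z<x}1_{s(z)=-}\,K(x-z)\,dz.\tag{6}$$

Solutions continue through collisions (compare [6]). Each one-sided alternating sum in (5) lies between zero and its first term. Every gap $r$ therefore obeys $\dot r\ge-\zeta r^{-\sigma}$, so $r^{1+\sigma}+t$ is nondecreasing. The gaps are bounded, by periodicity or because the outermost walls move inward, and the center of mass is conserved. Hence the positions have limits at the first collision.

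We then delete the domains of zero length and restart. If an odd number of walls meet, the remaining wall keeps the label of the leftmost. There are finitely many collision times.

### 2.2 Initial Conditions

By *random initial walls* we mean a Poisson process of density $n_0$, conditioned on a ring to have an even number of points. The overall sign is chosen by a fair coin.

An event is *increasing* if it is preserved when spins are changed from $-$ to $+$. We call a distribution on the ring *ferromagnetic* if it is invariant under translations and spin reversal, and
$$P(A\cap B)\ge P(A)P(B)\quad\text{for all increasing }A,B.\tag{7}$$
Appendix A verifies (7) for random walls. It also covers this distribution reweighted by any Boltzmann factor $\exp\iint J(x-y)s(x)s(y)\,dx\,dy$ with integrable $J\ge0$.

### 2.3 Ordered Pairs of Solutions

Let $X\le Y$ be two configurations, with the same period if both are periodic, and put $\Delta=(Y-X)/2$. Call them *strictly ordered* if they have no wall in common. Then $Y=+$ near each wall of $X$, and $X=-$ near each wall of $Y$.

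A *sliver* is an interval $J=(a,b)$ with a wall of $X$ at one end, a wall of $Y$ at the other, and no wall inside. On a sliver $\Delta=1$. Between any wall of $X$ and any wall of $Y$ there is a sliver.

By reflection, suppose that $a$ belongs to $X$. Equation (6) gives for the width $\delta=b-a$
$$\begin{aligned}\dot\delta={}&\int_{z\notin J}\Delta(z)K\big(d(z,J)\big)\,dz+\int_{z>b}1_{X=+}\,[K(z-b)-K(z-a)]\,dz\\&+\int_{z<a}1_{Y=-}\,[K(a-z)-K(b-z)]\,dz,\end{aligned}\tag{8}$$
where $d(z,J)$ is the distance from $z$ to $J$. All three terms are nonnegative, so slivers never shrink. Each sliver present just after a collision contains the limit of one present just before. The walls of $X$ and $Y$ therefore never meet, and strict order persists.

If $X\le Y$ are distinct but share a wall, (8) with $a=b$ shows that its two copies separate at positive speed. Such a pair is strictly ordered for $t>0$. Thus the dynamics preserves order, as is familiar for nonlocal curvature flows [10].

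An isolated domain of length $\ell$ has length $(\ell^{1+\sigma}-t)^\zeta\ge\ell-t^\zeta$ after a time $t$. Comparison with it gives *persistence*: if $s$ is constant on an interval of length $\ell$, the concentric interval of length $\ell-t^\zeta$ keeps its sign for a further time $t$.

We also need the fact that a sliver cannot travel without widening. Define
$$F=\int_{z>b}1_{X=+}K(z-a)\,dz,\qquad G=\int_{z<a}1_{Y=-}K(b-z)\,dz,\qquad V=\max(F,G).$$
By (6), $\dot a\le V$ and $\dot b\ge-V$. By convexity, $K(z-b)-K(z-a)\ge\delta K(z-a)/(z-a)$. At least half of $F$ comes from $z-a\le(\zeta/F)^{1/\sigma}$, so the second term of (8) is at least $\frac12\delta F^{1+1/\sigma}$. Likewise the third is at least $\frac12\delta G^{1+1/\sigma}$.

Let $d_-=\max(a,-b,0)$ and $d_+=\max(b,-a)$ be the least and greatest distances from the origin to $J$. Then $\dot d_-\le V$ and $\dot d_+\ge-V$. Take a positive weight $g$ which is an increasing function of $d_+$, or a decreasing function of $d_-$, with logarithmic derivative at most $\beta$ in magnitude. Since $\frac12V^{1+1/\sigma}-\beta V\ge-2^\sigma\beta^{1+\sigma}$,
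$$\frac{d}{dt}(g\delta)\ge-2^\sigma\beta^{1+\sigma}\,g\delta+g\int_{z\notin J}\Delta(z)K\big(d(z,J)\big)\,dz.\tag{9}$$
The derivation uses strict order only in a neighborhood of $J$, so $\Delta$ may be negative elsewhere.

We will apply (9) to the minimum of $g\delta$ over slivers. Between collisions this minimum is locally Lipschitz, and its derivative is almost everywhere that of a minimizing sliver. At a collision it can only jump upward.

## 3. Upper Bound on the Density

Two walls can stay close for a long time only if their initial separation is exponentially fine-tuned. We quantify this and then count pairs.

### 3.1 Surviving Pairs

Consider walls $i<j$ of opposite orientation, with separation $r(t')=x_j(t')-x_i(t')$ and $r(0)<L$. Fix all initial positions except that of wall $j$ and its images, and let wall $j$ range between its initial neighbors. We claim that the positions for which both walls survive to time $t$, with
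$$r(t)\le\eta,\qquad\frac1t\int_0^tr(t')\,dt'\le\mu,\tag{10}$$
form a set of diameter at most $\eta\exp(-\gamma t\mu^{-1-\sigma})$. The value $\mu=\infty$ is allowed.

Take two such positions, a distance $\delta_0$ apart. They give ordered solutions $X\le Y$. For small $t'>0$ the two copies of wall $i$ bound a sliver, and so do the two copies of wall $j$. This remains true up to time $t$, since an entering wall would have to pass a wall of its own solution or meet a wall of the other.

The orientations are opposite, so both slivers lie between $x_i$ and $x_j$ in one of the two solutions. Let $r$ refer to that solution. Each sliver contributes to the first term of (8) for the other, and so
$$\frac{d}{dt'}(\delta_i+\delta_j)\ge K(r)\,(\delta_i+\delta_j).$$
Integrating, and using the convexity of $K$, we find $\eta\ge(\delta_i+\delta_j)(t)\ge\delta_0e^{tK(\mu)}$. This proves the claim.

### 3.2 Average over Initial Conditions

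By the Mecke formula [11], the mean number of pairs with a given property is $n_0^2\iint dx\,dy$ of the probability that two walls added at $x$ and $y$ have it. Adding two walls respects the parity condition.

Fix $x$ and the other walls. These cut the range $0<y-x<\min(\lambda,L)$ into intervals, whose mean number is at most $1+n_0\lambda$. (The parity condition multiplies the density by $\tanh n_0L<1$.) Section 3.1 applies in each interval. The mean density of oppositely oriented surviving pairs which obey (10) and $r(0)\le\lambda$ is therefore at most
$$n_0^2(1+n_0\lambda)\,\eta\,\exp(-\gamma t\mu^{-1-\sigma}).\tag{11}$$

Now pair each wall surviving at time $t$ with the next survivor on its right. The orientations are opposite, and at each earlier time the separations in one period sum to $L$. Thus at most $L/\lambda$ of these pairs have $r(0)>\lambda$. The same holds for $r(t)$ and for the time average of $r$. Taking $\eta=\mu=\lambda$ gives, for every $\lambda>0$,
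$$n_L(t)\le\frac3\lambda+n_0^2\lambda(1+n_0\lambda)\exp(-\gamma t\lambda^{-1-\sigma}).$$
Put $x=n_0t^\zeta\ge2$, $M=(3\gamma^{-1}\ln x)^\zeta\ge1$, and $\lambda=t^\zeta/M$. Then
$$t^\zeta n_L(t)\le3M+x^2(1+x)x^{-3}\le5M.$$
This is (I), with $C=5(3/\gamma)^\zeta$.

For later use, take instead $\mu=\infty$ and $\lambda=n_0^{-1}(n_0\eta)^{-1/2}$. For $n_0\eta\le1$, the same counting gives, uniformly in $L$ and $t$,
$$\text{mean density of domains of length at most }\eta\ \le\ 3n_0\sqrt{n_0\eta}.\tag{12}$$

## 4. Growth Independent of the Initial State

The logarithm in (1) arose because the perturbation was made at the initial length scale. Here we avoid referring to that scale. We show that ordered solutions without long domains must have nearly identical pasts, and that (7) then limits their probability. By rescaling, it suffices to prove (2) at $t=2$.

### 4.1 Amplification over One Scale

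Let $Q_0=[-2,2]\times[1,2]$ in the $(x,t)$ plane, and let $Q_k$ be its image under $(x,t)\to(2^{-k\zeta}x,2^{-k}t)$. Call a solution *fine* in $Q_0$ if, for each $t\in[1,7/4]$, every open subinterval of $[-2,2]$ of length $\varepsilon$ contains a wall. Fineness in $Q_k$ is defined by rescaling.

For periodic solutions $X\le Y$, let $D_k\in[0,1]$ be the average of $\Delta$ over $Q_k$. We claim that there is $\kappa=\kappa(\sigma)>0$ such that, for $\varepsilon\le\varepsilon_0(\sigma)$,
$$D_k\ge c\,e^{\kappa/\varepsilon}D_{k+1}\quad\text{if }X\text{ and }Y\text{ are both fine in }Q_k.\tag{13}$$

We may take $k=0$ and $X\ne Y$. Both solutions have walls up to time $7/4$, so slivers exist. Define
$$w_\beta(t)=\min_J\ \delta\,e^{\beta d_+}.$$

First take $\beta=1$. For $|z|\le2$ we have $e^{d_+}K(d(z,J))\ge e^{d_+}K(d_++2)\ge c$. The minimizing sliver has $\delta\le w_1$, so (9) gives
$$\dot w_1\ge-Cw_1+c\int_{-2}^2\Delta\,dz.$$
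Integrating from $t=1/2$ yields $w_1\ge cD_1$ throughout $[1,7/4]$.

Next take $\beta=\kappa/\varepsilon\ge1$ and $t\in[1,7/4]$. There are two cases for the minimizing sliver $J=(a,b)$.

If $d_+\ge1$, then $w_\beta\ge e^{\beta-1}w_1\ge ce^\beta D_1$.

If $d_+<1$, the interval $(b,b+\varepsilon)$ contains walls of both solutions, and hence another sliver. By minimality its width is at least $e^{-\kappa}\delta$. Then (9) gives
$$\dot w_\beta\ge\left(\gamma e^{-\kappa}-2^\sigma\kappa^{1+\sigma}\right)\varepsilon^{-1-\sigma}w_\beta\ge2\beta w_\beta,$$
once $\kappa$ is fixed to make the bracket at least $\gamma/2$, and $\varepsilon$ is small.

Thus $w_\beta$ grows at rate at least $2\beta$ whenever it is below $ce^\beta D_1$. Since $w_\beta(1)\ge w_1(1)\ge cD_1$, we obtain $w_\beta\ge ce^\beta D_1$ on $[3/2,7/4]$. At each of these times $(0,\varepsilon)$ contains a sliver, of width at least $e^{-\kappa}w_\beta$. This proves (13).

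### 4.2 Probability of a Long Domain

Divide each $Q_k$ into $m\times m$ equal cells, and set $\varepsilon=2(2/m)^\zeta$. If a solution is not fine in $Q_0$, persistence makes it constant on a rectangle of width $\varepsilon/2$ and duration $2/m$. For large $m$ this rectangle contains a cell. By rescaling, *a solution which is not fine in $Q_k$ is constant on some cell of $Q_k$.*

Fix $m=m(\sigma)\ge200$ so large that this holds, that $\varepsilon\le\varepsilon_0$, and that the factor in (13) is at least $4m^5$.

Let $v$ denote the average spin in a cell. Given $\theta\in[1/4,1/2]$, call a solution *decisive* if
$$\big||v|-\theta\big|>2^{-k}m^{-3}\quad\text{for every cell of every }Q_k,\ k\ge1.$$
For any one solution this fails for at most a fraction $8/m$ of the values of $\theta$. We can therefore fix $\theta$ so that the solution is decisive with probability at least $1-8/m$.

List the cells of $Q_1$, then those of $Q_2$, and so on. Let $\chi$ be the sign of $v$ in the first cell with $|v|>\theta$. Such a cell exists almost surely, because the origin is not an initial wall and the $Q_k$ shrink to $(0,0)$. Let $B_\pm$ be the set of initial states whose solutions are fine in $Q_0$, decisive, and have $\chi=\pm$.

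*No state in $B_+$ is comparable with a state in $B_-$.* To see this, take $X\le Y$ in $B_+\cup B_-$. Let $Q_k$, $k\ge1$, be the first box in which either has a cell with $|v|>\theta$. Both are fine in $Q_0,\dots,Q_{k-1}$, so (13) gives $D_k\le(4m^5)^{-k}$. Their cell averages in $Q_k$ then differ by at most
$$2m^2D_k\le2^{-k}m^{-3}.$$
By decisiveness the same cells exceed $\theta$, with the same signs. Hence $\chi(X)=\chi(Y)$.

We now use a device from the theory of incomparable families of sets [13]. Let $U_\pm$ consist of the states lying above some member of $B_\pm$. These are increasing events (they are analytic sets, and so measurable). By incomparability, $U_+\cap U_-$ is disjoint from $B_+\cup B_-$. Spin reversal gives $P(B_+)=P(B_-)=p$, and (7) yields
$$p^2\le P(U_+\cap U_-)\le1-2p.$$
Thus $p\le\sqrt2-1$, and the probability of being fine in $Q_0$ is at most $2(\sqrt2-1)+8/m<0.9$.

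Some fixed cell of $Q_0$ is therefore entirely $+$ with probability at least $1/(20m^2)$. In particular $q(4/m,t')\ge1/(20m^2)$ for some $t'\in[1,2]$. Because the dynamics preserves order, being $+$ on an interval at time $t'$ is an increasing event. Persistence, translation invariance and (7) now give
$$q(\ell,2)\ge q(\ell+1,t')\ge(20m^2)^{-\lceil m(\ell+1)/4\rceil},$$
which is (II).

This also bounds the structure factor $S(t)=\int_0^L\langle s(0,t)s(x,t)\rangle\,dx$, whose integrand is nonnegative by (7). For $\ell=t^\zeta\le L$,
$$2q(\ell,t)\,\ell^2\le\Big\langle\Big(\int_0^\ell s\,dx\Big)^2\Big\rangle\le2\ell S(t),$$
and hence $S(t)\ge ct^\zeta$.

## 5. The Infinite System

We now take $\sigma\ge1/2$ and random initial walls. We show that the effect of any distant boundary is outweighed by a change of the initial state which is statistically invisible. This strategy is borrowed from the arguments of Imry and Ma and of Aizenman and Wehr for random-field systems [14].

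### 5.1 Boundary Conditions

In sections 5.1 and 5.2 we choose units with $n_0=1$. Let $\omega$ be the random initial state on the whole line. Let $s_R^\pm[\omega]$ be the solution which starts from $\omega$ on $(-R,R)$ and from $\pm$ outside. Any solution which starts from $\omega$ on $(-R,R)$ lies between these two.

The solutions $s_R^\pm$ are monotone in $R$. Their limits $s^-\le s^+$ commute with translations of $\omega$, since any translate of $(-R,R)$ lies in a larger such interval and conversely. We will prove
$$P\big(s^+(0,t)\ne s^-(0,t)\big)=0\quad\text{for all }t.\tag{14}$$

Appendix B shows that the $+$ set of $\omega$ can be realized as the union of a Poisson family of intervals $[u,v)$, with intensity
$$d\nu=\operatorname{sech}^2(v-u)\,du\,dv,\qquad u<v.$$
Let $\phi(d)=(1+d)^{-1/2}$ for $d\ge0$ and $\phi(d)=e^{d/2}$ for $d<0$, and put $\phi_W(x)=\phi(W-|x|)$. Stretch every interval to
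$$[\,u-\alpha\phi_W(u),\ v+\alpha\phi_W(v)\,).$$
Then add independent Poisson intervals so that the total intensity becomes $(1+f_W)\nu$, with
$$f_W=C_0\alpha\,[\phi_W(u)+\phi_W(v)]+\Lambda\,[1_{u<W<v}+1_{u<-W<v}].\tag{15}$$
Call the resulting state $\omega'$.

Appendix B shows that this is possible, and that the new family of intervals has a density $Z_W$ with respect to the old one. It also provides an absolute constant $\alpha\in(0,1]$ such that, for every $\Lambda$,
$$\frac1N\int_N^{2N}Z_{e^y}\,dy\to1\quad\text{in mean square as }N\to\infty.\tag{16}$$

### 5.2 Uniqueness

Fix $T$ and put $\tau=\frac14\alpha e^{-T/2}$. Equation (14) holds at $t=0$. We assume it for $t\le t_*$ and prove it for $t\le\min(t_*+\tau,T)$. Since $T$ is arbitrary, this suffices.

Let $\ell_0=1+T^\zeta$ and $W>\ell_0+1$. Let $E$ be the event that the added intervals cover all points within $\ell_0+1$ of $W$ and of $-W$. Given $\eta>0$, choose $\Lambda$ so that $P(E)\ge1-\eta$ for all such $W$.

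Work on $E$, with $R>W+\ell_0+1$. Let $\tilde\omega$ be $\omega$ with $+$ imposed within $\ell_0$ of $\pm W$, so that $\omega\le\tilde\omega\le\omega'$. Put
$$X=s_R^+[\tilde\omega],\qquad Y=s_R^-[\omega'].$$
By persistence, both are $+$ within distance $1$ of $\pm W$ until time $T$. No wall enters or leaves $(-W,W)$.

Initially $X$ and $Y$ are strictly ordered in $(-W,W)$, because $Y=+$ within $\alpha\phi_W(x)$ of each wall $x$ of $X$. For the slivers in this interval take
$$g=(1+W-d_-)^{1/2},\qquad w=\min\big(1,\ \min_Jg\delta\big).$$
Then $w(0)\ge\alpha$. While $w>0$ the order in $(-W,W)$ persists, and (9) with $\beta=1/2$ gives
$$\dot w\ge-\tfrac12w-I,\qquad I=g\int_{|z|>W}1_{X>Y}\,K\big(d(z,J)\big)\,dz.\tag{17}$$
Here $J$ is a minimizing sliver with $g\delta\le1$, and $I=0$ if there is none. We bound $I$ in two ways.

First, $J$ has $\delta\le1$ and $H=W-d_+\ge1$. Therefore, at all times,
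$$I\le(H+2)^{1/2}\,\zeta H^{-\sigma}\le2.$$
This is the only place where $\sigma\ge1/2$ is needed.

Second, $X\le s_R^+[\omega']$, so
$$I\le(1+W)^{1/2}\int_{|z|>W}1_{s_R^+[\omega']\ne s_R^-[\omega']}\,K(|z|-W+1)\,dz.$$
By the induction hypothesis and absolute continuity, almost surely $s^+[\omega']=s^-[\omega']$ for almost every $(z,t)$ with $t\le t_*$. By dominated convergence, the integral of the last bound over $[0,t_*]$ tends to zero as $R\to\infty$.

Integrating (17), we conclude that for large $R$
$$w(t)\ge\alpha e^{-T/2}-2\tau-o(1)>0\qquad\text{for }t\le\min(t_*+\tau,T).$$
Hence, almost surely on $E$,
$$s^+[\omega](0,t)\le X(0,t)\le Y(0,t)\le s^-[\omega'](0,t).$$
Taking probabilities,
$$P\big(s^+(0,t)=+\big)\le\eta+\big\langle Z_W\,1_{s^-(0,t)=+}\big\rangle.$$
Average over $W$ as in (16), let $N\to\infty$, and then let $\eta\to0$. The result is $P(s^+=+)\le P(s^-=+)$, which with $s^-\le s^+$ proves (14).

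### 5.3 Limit of the Density

By (14), the spins at any finite set of space-time points converge to those of a single field $s$, whatever the boundary conditions. This includes the ring, whose initial distribution on a fixed interval $(-R,R)$ converges in total variation to that of $\omega$.

The density needs one more step, since very short domains are invisible to the spin correlations. If $[0,\eta]$ contains $k$ walls, then $k-1_{k\text{ odd}}$ is at most twice the number of complete domains in $[0,\eta]$. So (12) gives
$$0\le n_L(t)-\eta^{-1}P_L\big(s(0,t)\ne s(\eta,t)\big)\le6n_0\sqrt{n_0\eta}.$$
Letting $L\to\infty$ and then $\eta\to0$ shows that $n(t)=\lim n_L(t)$ exists. Rescaling gives $n(t)=n_0f(n_0t^\zeta)$.

### 5.4 Lower Bound on the Density

By persistence, the spin at the origin can change between $t$ and $2t$ only if a wall is within $t^\zeta/2$ of it at time $t$. On every ring, and hence in the limit,
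$$P\big(s(0,2t)\ne s(0,t)\big)\le t^\zeta n(t),\qquad P\big(s(0,t)\ne s(y,t)\big)\le|y|\,n(t).$$
Put $t_k=2^k$, and suppose that $\sum_kt_k^\zeta n(t_k)$ converges. Then $n(t)\to0$. Connect $(0,t_j)$ to $(y,t_j)$ by going forward to a late time, across, and back. This gives, for every $y$,
$$P\big(s(0,t_j)\ne s(y,t_j)\big)\le2\sum_{k\ge j}t_k^\zeta\,n(t_k).\tag{18}$$

By (14), $s(0,t_j)$ has mean zero and is a limit of functions of $\omega$ on bounded intervals. Distant parts of $\omega$ are asymptotically independent, so the left side of (18) tends to $1/2$ as $y\to\infty$. Every tail of the series is then at least $1/4$, which contradicts convergence.

The series therefore diverges. Since $n$ is nonincreasing, this is equivalent to (3), and (III) is proved.

## 6. Discussion

Our first conclusion concerns the growth law. For $\sigma\ge1/2$, which includes every value simulated in [1] and [3], the rescaled density $t^\zeta n(t)$ is $O((\ln t)^\zeta)$. For each $\epsilon>0$, it also exceeds $(\ln t)^{-1-\epsilon}$ at arbitrarily late times. No power law other than $t^{-1/(1+\sigma)}$ is possible, and no scaling hypothesis has been used. In particular, a decay as $t^{-0.75}$ at $\sigma=1/2$ cannot be the asymptotic behavior of the infinite system.

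Our second conclusion concerns the other two lengths in the problem. The system size drops out as $L\to\infty$ for $\sigma\ge1/2$, although the fugacity coefficients of [1] diverge with $L$ when $\sigma\le1$. The initial length is absent from (2) for every $\sigma>0$, as are the initial correlations. Some condition like (7) is necessary here, since equally spaced walls never move.

These results fall short of full self-similarity. We have not shown that $t^\zeta n(t)$ converges. We expect the logarithm in (1) to be removable, and our lower bound on the density holds only after integration over time. For $\sigma<1/2$ we have (I) and (II) but not (III), because the boundary force then decays too slowly for the argument of section 5. The Potts variant of [1] has no corresponding order between configurations and is not covered.

## Appendix A. The Correlation Inequality

Sample the random initial state at $M$ points of the ring with spacing $a=L/M$. A spin pattern has weight $\cosh n_0a$ for each agreeing neighbor pair and $\sinh n_0a$ for each disagreeing pair. This is a ferromagnetic Ising ring, so the FKG inequality [12] holds. It still holds after including the Boltzmann factor of section 2.2, evaluated on the sampled step function.

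As $M\to\infty$ the step functions converge almost surely in $L^1$, and the Boltzmann factor is bounded and continuous in $L^1$. Bounded continuous increasing functions of the state are therefore positively correlated.

If $A$ is closed and increasing, then $\operatorname{dist}(s,A)$ decreases with $s$. Indeed, for $s\le s'$ and $z\in A$, the state $\max(z,s')$ lies in $A$ and is no farther from $s'$ than $z$ is from $s$. The functions $(1-k\operatorname{dist}(\cdot,A))_+$ are thus continuous and increasing, and they tend to $1_A$. This gives (7) for closed events.

A general increasing event is approximated from within by the set of states lying above a compact subset of it. That set is closed and increasing, so (7) follows in general.

## Appendix B. Poisson Intervals

The representation used in section 5.1 is a case of a classical construction of regenerative sets from Poisson intervals [15]. The intervals which cover $x+h$ but not $x$ have $\nu$-measure
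$$\int_0^h(1-\tanh y)\,dy=h-\ln\cosh h,$$
which tends to $\ln2$ as $h\to\infty$. Points with successive spacings $h_i$ are therefore all uncovered with probability
$$\frac12\prod_i\frac{1+e^{-2h_i}}2.$$
This is also the probability that they are all $-$ in $\omega$. These probabilities determine the distribution.

We next bound the intensity of the stretched family. We have $\phi_W\le1$ and $|\phi_W'|\le\phi_W/2$. For $\alpha\le1$ the maps $x\to x\pm\alpha\phi_W(x)$ are thus increasing bijections, with derivative at least $1-\alpha\phi_W/2$. They change $\phi_W$ by a factor of at most $e^{1/2}$. Also $|(\ln\operatorname{sech}^2)'|\le2$.

The stretched intensity is therefore at most $\big(1+C_0\alpha[\phi_W(u)+\phi_W(v)]\big)\nu$, with $C_0$ an absolute constant. So (15) can be reached by adding intervals, and those added across $\pm W$ have intensity at least $\Lambda\nu$.

Since $f_W$ is bounded and $\nu$-integrable, the density and its second moments are [11]
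$$Z_W=e^{-\int f_Wd\nu}\prod_{\text{intervals}}(1+f_W),\qquad\langle Z_WZ_{W'}\rangle=\exp\int f_Wf_{W'}\,d\nu.$$
To estimate the exponent, use
$$f_W\le2e^{(v-u)/2}\left[C_0\alpha\,\phi_W(u)+\Lambda e^{-|W-|u||/2}\right],$$
together with $\phi(d)\le(1+|d|)^{-1/2}$ and $\int_0^\infty e^y\operatorname{sech}^2y\,dy<\infty$.

Let $W'=W+h$ with $h>0$. The product $\phi_W\phi_{W'}$ on $|u|<W$ contributes at most a constant times
$$\alpha^2\int_0^W\frac{dy}{\sqrt{y(y+h)}}=2\alpha^2\operatorname{arsinh}\sqrt{W/h}.$$
Every other contribution has a factor decaying exponentially away from $|u|=W$ or $|u|=W'$, and is $O((1+h)^{-1/2})$. Hence
$$\ln\langle Z_WZ_{W'}\rangle\le C_1\alpha^2\operatorname{arsinh}\sqrt{W/h}+C_\Lambda(1+h)^{-1/2},$$
where $C_1$ is absolute and $C_\Lambda$ depends only on $\Lambda$.

Fix $\alpha\le1$ with $C_1\alpha^2\le1$. For $W\ge1$ and $W'=We^\xi$, we have $W/h=(e^\xi-1)^{-1}$ and $1+h\ge e^\xi$. Since $e^{\operatorname{arsinh}x}\le1+2x$,
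$$\langle Z_WZ_{W'}\rangle-1\le\left(1+\frac2{\sqrt{e^\xi-1}}\right)\exp\big(C_\Lambda e^{-\xi/2}\big)-1.$$
The right side is integrable over $\xi>0$. The average in (16) has mean one and variance $O(1/N)$, which proves (16).
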